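# Ground-state solitons in a charge-parity-symmetric dimer chain at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

We study the Kerr-nonlinear chain of actively coupled dimers whose linear part has the charge-parity ($\mathcal{CP}$) symmetry. Its solitons were previously described by expansions in two small couplings and by numerical continuation. Here they are treated rigorously, for any intersite coupling and any gain-loss coefficient below the symmetry-breaking threshold. Solitons exist at every propagation constant in the finite band gap and in one semi-infinite gap, and at none in the other. The ground states never suffer an oscillatory instability. The semi-infinite gap contains a linearly stable soliton with any prescribed negative charge, although the energy there has infinitely many directions of either sign. The finite gap contains a nonlinearly stable set of solitons for every positive charge below the supremum of the ground-state charges. However, all nodeless solitons are unstable near the lower edge of that gap, so the finite-gap family is not completely stable, as had been reported. Several of the results extend to square and cubic lattices.

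## I. Introduction

Discrete symmetries allow a wave system with gain and loss to keep a real spectrum. The best-known example is the parity-time ($\mathcal{PT}$) symmetry [1], whose nonlinear optical realizations support continuous families of solitons [2]. An optical version of the $\mathcal{CP}$ symmetry was proposed by Dana, Bahabad, and Malomed [3]. It uses two cores with opposite dispersion, joined by an active coupling [4]. Gap solitons were found in that model, and the tested examples were stable in simulations.

The lattice version is due to Kirikchi, Malomed, Karjanto, Kusdiantara, and Susanto [5]. They expanded its solitons in the intersite and intercore couplings, and continued them numerically at selected parameter values. They found several branches in a semi-infinite gap, one of which develops an oscillatory instability, and a branch in the finite gap, which they described as completely stable. We know of no proof of existence or stability in this chain at finite coupling.

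Rigorous results are available for related systems. By continuation from the anticontinuum limit [6], Chernyavsky and Pelinovsky [7] established the existence and stability of breathers in a chain with the same linear part and a different nonlinearity, at sufficiently weak coupling. For the scalar discrete nonlinear Schrödinger equation, stable solitons are obtained at any coupling by minimizing the energy at fixed power [8,9]. In the present chain the energy at fixed charge is unbounded below. Moreover, the solitons of the semi-infinite gap have infinitely many negative directions, so the usual eigenvalue counts [10] do not apply. Existence theorems for such indefinite problems assume a nonlinearity of one sign [11], or concern scalar equations with competing nonlinearities [12].

In this work we remove both smallness assumptions of Ref. [5]. We determine the gaps which contain solitons, prove stability at prescribed charge, and find an instability inside the finite gap. The main new step is an inequality, Eq. (28), which excludes oscillatory instability of the ground states throughout the semi-infinite gap.

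Several tools are borrowed. These are the Nehari reduction for indefinite functionals [13], Toland's duality inequality [14], the selection of a charge through the Legendre transform of the action [15], the Cazenave–Lions argument [16], and the Vakhitov–Kolokolov (VK) criterion [17]. The idea of deducing instability from an algebraically decaying limit profile is that of Fukaya and Hayashi [18], who used it for a scalar continuum equation.

Section II introduces the model and states the results. The solitons are constructed, and their eigenvalues are located, in Sec. III. Stability and instability are proved in Sec. IV, and Sec. V concludes the paper. No numerical computation is used.

## II. The model

The amplitudes in the two cores obey [5]

$$
\begin{aligned}
\dot u_n&=i|u_n|^2u_n+i\epsilon\Delta u_n+\gamma v_n-iqu_n,\\
\dot v_n&=i|v_n|^2v_n-i\epsilon\Delta v_n+\gamma u_n+iqv_n,
\end{aligned}\tag{1}
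$$

where the dot means $d/dz$, $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, and $\epsilon,\gamma>0$. The system is below the symmetry-breaking threshold if $q>\gamma$ or $q<-4\epsilon-\gamma$. These two cases are equivalent, since the substitution $(u_n,v_n)\to(-1)^n(v_n,u_n)$ replaces $q$ by $-q-4\epsilon$. We therefore assume only that $q>\gamma$.

We write $\|\cdot\|_p$ for the $\ell^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\nabla f_n=f_{n+1}-f_n$. Sequences are multiplied site by site. Let $\psi=(\alpha,\beta)=(u,-iv)$ and

$$
L=q-\epsilon\Delta,\qquad
\mathcal A=\begin{pmatrix}L&-\gamma\\-\gamma&L\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{2}
$$

Equations (1) become $i\sigma\dot\psi=\partial H/\partial\psi^*$ (cf. Ref. [7]). They conserve the energy $H$ and the charge $N$,

$$
H=\langle\psi,\mathcal A\psi\rangle-\tfrac12P,\qquad
P=\|\alpha\|_4^4-\|\beta\|_4^4,\qquad
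N=\|\alpha\|^2-\|\beta\|^2.\tag{3}
$$

Solutions in $\ell^2$ exist for all $z$, because $|d\|\psi\|^2/dz|\le2\gamma\|\psi\|^2$.

A soliton is a solution $\psi=e^{-iKz}\phi$ with $0\ne\phi=(a,b)\in\ell^2$. Its profile solves

$$
(L-K-|a|^2)a=\gamma b,\qquad (L+K+|b|^2)b=\gamma a,\tag{4}
$$

i.e., it is a critical point of the action

$$
S_K=H-KN=Q_K-\tfrac12P,\qquad Q_K=\langle\psi,(\mathcal A-K\sigma)\psi\rangle.\tag{5}
$$

The spectrum of $L$ is $[q,q+4\epsilon]$. We set

$$
K_0=\sqrt{q^2-\gamma^2},\qquad K_1=\sqrt{(q+4\epsilon)^2-\gamma^2},\qquad r=\frac{\gamma}{q+K_0}<1.\tag{6}
$$

The finite gap is $|K|<K_0$, and the semi-infinite gaps are $|K|>K_1$.

For real $\phi$, take a perturbation with real part $pe^{\lambda z}$ and imaginary part $\lambda we^{\lambda z}$. The nonzero stability eigenvalues are determined by

$$
\mathcal L_-w=\sigma p,\qquad \mathcal L_+p=-\lambda^2\sigma w,\tag{7}
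$$

$$
\mathcal L_\pm=\mathcal A-K\sigma+(2\pm1)\,\mathrm{diag}(-a^2,b^2).\tag{8}
$$

Note that $\mathcal L_-\phi=0$. The linearized operator is a compact perturbation of that for the zero state, so its spectrum off the imaginary axis consists of isolated eigenvalues. As in Ref. [5], the soliton is *linearly stable* if there are none.

We prove the following for all $\epsilon>0$ and $q>\gamma>0$. The *ground states* are the real minimizers constructed in Secs. III B and III C.

**(i)** *For every $|K|<K_0$ there is a ground state with $a_n,b_n>0$. For every $K<-K_1$ there is one with $(-1)^nb_n>0$ and $N<0$. There is no soliton with $K\ge K_1$.*

**(ii)** *Every stability eigenvalue of every ground state is real or purely imaginary.*

**(iii)** *For every $N_0<0$ there is a linearly stable ground state with $N=N_0$ and $K<-K_1$.*

**(iv)** *Let $N_{\max}$ be the supremum of $N$ over the ground states of the finite gap. For every $N_0\in(0,N_{\max})$ there is a nonempty set of linearly stable ground states with $N=N_0$. Together with its phase rotations and lattice shifts, this set is Lyapunov stable in $\ell^2$ under the nonlinear flow (1). Moreover,*

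$$
(q-\gamma)\sqrt{\frac{q-\gamma+2\epsilon}{q+\gamma}}\le N_{\max}<\infty.\tag{9}
$$

**(v)** *There is $\mu>0$, depending on $\epsilon,\gamma,q$, such that every soliton with $a_n,b_n>0$ and $-K_0<K<-K_0+\mu$ has a real eigenvalue $\lambda>0$.*

One elementary bound will be used repeatedly. If $U$ is a bounded real sequence with $q+U_n\ge c>0$, the Neumann series about the diagonal gives

$$
\|(L+U)^{-1}f\|_p\le\|f\|_p/c,\qquad 2\le p\le\infty.\tag{10}
$$

## III. Analytical calculations

### A. The anticontinuum limit

The isolated dimer serves to identify the branches. For $\epsilon=0$ and $s=b/a$, Eqs. (4) give

$$
a^2=\frac{2q-\gamma(s+1/s)}{1-s^2},\qquad K=q-\gamma s-a^2.\tag{11}
$$

The admissible ranges are $-1<s<0$, $r<s<1$, and $s>1/r$. The matrix $\sigma\mathcal L_-\sigma\mathcal L_+$ is singular and has trace $\gamma^2(s-1/s)^2$. Hence the nonzero eigenvalues are exactly $\lambda=\pm i\gamma(s-1/s)$. This includes the in-phase and out-of-phase states, for which the expansion of Ref. [5] was degenerate.

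At $\epsilon=0$, the minimizers constructed below are single excited dimers. They have $r<s<1$ in the finite gap and $s>1/r$ in the semi-infinite gap. The latter state seeds the $v$-dominated branch in Fig. 3 of Ref. [5].

### B. Discrete solitons in the finite band gap

For $|K|<K_0$, the form $Q_K$ is equivalent to $\|\psi\|^2$. Define

$$
d(K)=\inf_{P(\psi)>0}\frac{Q_K(\psi)^2}{2P(\psi)}>0.\tag{12}
$$

Consider any sequence with $Q_K(\psi^j)\to2d$ and $P(\psi^j)\to2d$. Since $P\le\|\alpha\|_\infty^2\|\alpha\|^2$, a subsequence converges weakly, after lattice shifts, to some $\psi\ne0$. Write $Q_K(\psi)=2d\vartheta$ with $0<\vartheta\le1$, so that $Q_K(\psi^j-\psi)\to2d(1-\vartheta)$.

The Brezis–Lieb lemma [19] states that $\|f^j\|_4^4-\|f^j-f\|_4^4\to\|f\|_4^4$ for a bounded, pointwise convergent sequence in $\ell^4$. Combined with $P\le Q_K^2/(2d)$, it gives $1\le\vartheta^2+(1-\vartheta)^2$. Thus $\vartheta=1$, and *the convergence is strong*.

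The limit is a minimizer with $Q_K=P=2d$, so it solves Eqs. (4). Taking moduli does not increase $Q_K$, hence $(|\alpha|,|\beta|)$ is a solution too. It is strictly positive, because by Eqs. (4) one zero would spread to all sites. Equality in $Q_K$ then forces a common phase, so every minimizer is positive up to that phase.

We need three properties of $d$. First, $\sqrt d$ is an infimum of affine functions of $K$, so $d$ is locally Lipschitz. Second, let $\phi$ be a ground state at $K'$. The function $Q_K(\phi)^2/[2P(\phi)]$ lies above $d(K)$ and touches it at $K'$, with slope $-N(\phi)$. Third, the trial function $(\alpha,r\alpha)$ has $P=(1-r^4)\|\alpha\|_4^4$ and

$$
Q_K=(1+r^2)\epsilon\|\nabla\alpha\|^2+(1-r^2)(K_0-K)\|\alpha\|^2 .
$$

A tent-shaped $\alpha$ of half-width $\lceil(K_0-K)^{-1/2}\rceil$ gives

$$
d(K)\le\mathrm{const}\,(K_0-K)^{3/2}.\tag{13}
$$

### C. Discrete solitons in the semi-infinite gaps

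*Nonexistence for $K\ge K_1$.* Given a solution of Eqs. (4), put $\hat b=\gamma(L+K)^{-1}a$. Then $b=\hat b-(L+K)^{-1}|b|^2b$. By Eq. (10), both $\|b\|_4$ and $\|\hat b\|_4$ are at most $\gamma\|a\|_4/(q+K)$. The first of Eqs. (4) gives

$$
\|a\|_4^4=\Big\langle a,\frac{L^2-K^2-\gamma^2}{L+K}\,a\Big\rangle+\langle\hat b,|b|^2b\rangle\le\Big(\frac{\gamma}{q+K}\Big)^4\|a\|_4^4 .
$$

Therefore $a=b=0$.

Now let $\kappa=-K>K_1$. Both the quadratic and the quartic parts of the action are then indefinite. We saturate the nonlinearity of the first core, solve the modified problem, and show that the saturation is never reached.

*Elimination of the first component.* Define $t>1$ and $V_0<\gamma$ by

$$
\gamma t+V_0=\kappa+q,\qquad V_0=\gamma\,\frac{t-1}{t+1}.\tag{14}
$$

Then $\kappa+q-3V_0>\gamma$ and $1+2V_0/\gamma\le t$. Also $t>t_0>1$, where $t_0$ is the value at $\kappa=K_1$.

Fix $\theta$ with $(t_0+2)/(t_0^2+t_0+1)<\theta<1$. Take a smooth, concave, nondecreasing function $g_1$ that equals $s$ on $[0,\theta]$ and is constant for $s\ge1$. Put $g(s)=V_0g_1(s/V_0)$ and $G(s)=\int_0^sg$. We have $0\le g'\le1$ and $sg'\le g\le\min(s,V_0)$.

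Let $\tilde S$ be $S_K$ with $\frac12|\alpha_n|^4$ replaced by $G(|\alpha_n|^2)$. Since $g+2sg'\le3V_0$, we have $\frac12\partial_\alpha^2\tilde S[h,h]\ge\gamma\|h\|^2$. Thus, for each complex $\beta$, $\tilde S$ has a unique minimizer $\alpha$, which depends smoothly on $(K,\beta)$. By Eq. (10), it satisfies

$$
(L+\kappa-V)\alpha=\gamma\beta,\qquad V=g(|\alpha|^2),\qquad \|\alpha\|_p\le\|\beta\|_p/t.\tag{15}
$$

The reduced functional $I(\beta)=-\min_\alpha\tilde S$ is

$$
I=\langle\beta,M_V\beta\rangle-\tfrac12\|\beta\|_4^4-\sum_nC_n,\qquad M_V=\kappa-L+\gamma^2(L+\kappa-V)^{-1},\tag{16}
$$

where $C_n=V_n|\alpha_n|^2-G(|\alpha_n|^2)$ lies in $[0,\frac12|\alpha_n|^4]$. Its gradient is $2(M_V\beta-|\beta|^2\beta)$.

Writing $M_0$ for the operator with $V=0$, we have

$$
M_V\ge M_0\ge m=\frac{\kappa^2-K_1^2}{\kappa+q+4\epsilon}>0.
$$

From $0\le G(s)\le s^2/2$ and Eq. (15),

$$
\langle\beta,M_0\beta\rangle-\tfrac12\|\beta\|_4^4\le I(\beta)\le\langle\beta,M_0\beta\rangle-\tfrac12(1-t^{-4})\|\beta\|_4^4.\tag{17}
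$$

*The Nehari manifold.* Let $\mathcal N_K=\{\beta\ne0:\langle\beta,M_V\beta\rangle=\|\beta\|_4^4\}$. On this set,

$$
m\|\beta\|^2\le\|\beta\|_4^4,\qquad \|\beta\|_\infty^2\ge m,\qquad I\ge\tfrac12(1-t^{-4})\|\beta\|_4^4.\tag{18}
$$

The radial second derivative of $I$ is the maximum over $h$ of $-\tilde S''$ in the direction $(\alpha+h,\beta)$. On $\mathcal N_K$ this gives

$$
\begin{aligned}
\tfrac12I''[\beta,\beta]&=-2\|\beta\|_4^4+2\sum g'|\alpha|^4+\max_h\Big\{4\sum g'|\alpha|^2\,\mathrm{Re}(\alpha^*h)-\tfrac12\partial_\alpha^2\tilde S[h,h]\Big\}\\
&\le-2\|\beta\|_4^4+2(1+2V_0/\gamma)\|\alpha\|_4^4\le-2(1-t^{-3})\|\beta\|_4^4.
\end{aligned}\tag{19}
$$

Hence $\mathcal N_K$ is a smooth hypersurface. Each ray crosses it exactly once, at the maximum of $I$ on that ray.

In this gap we define $d(K)=\inf_{\mathcal N_K}I$. Use Eq. (17), the bound $M_0\le m+2(q+4\epsilon-L)$, and a tent function multiplied by $(-1)^n$. The result is

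$$
d(K)\ge m^2/2,\qquad d(K)=O\big((\kappa-K_1)^{3/2}\big)\quad\text{as }\kappa\to K_1.\tag{20}
$$

*The infimum is attained.* Ekeland's principle [20] provides a minimizing sequence $\beta^j$ whose tangential gradient tends to zero. It is bounded by Eq. (18). By Eq. (19) the radial direction is uniformly transversal to $\mathcal N_K$, so the full gradient tends to zero. After shifts, a subsequence of $(\alpha^j,\beta^j)$ converges pointwise to a solution of the modified equations with $\beta\ne0$. Thus $\beta\in\mathcal N_K$.

Now split $I(\beta^j)=\sum_n(\frac12|\beta^j_n|^4-C^j_n)$ at $|n|=R$, and let $\chi$ be the indicator of $|n|>R$. The pair $(\chi\alpha^j,\chi\beta^j)$ obeys the linear equation in (15) with the extra source $[L,\chi]\alpha^j$. This source is supported at $|n|=R,R+1$, and it vanishes when first $j\to\infty$ and then $R\to\infty$. By Eq. (10), $\|\chi\alpha^j\|_4\le\|\chi\beta^j\|_4+o(1)$, so the outer part of the sum is at least $-o(1)$. The inner part tends to $I(\beta)$. Therefore $I(\beta)=d(K)$.

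The function $d$ is continuous. Indeed, on compact sets of $K$ the minimizers are bounded, and by Eqs. (17) and (18) so is the factor $s$ for which $s\beta\in\mathcal N_{K'}$. Hence $d(K')\le I_{K'}(s\beta)\le d(K)+\mathrm{const}\,|K-K'|$.

*There is a real, staggered minimizer.* Let $\Sigma=(-1)^n$. We first show that $\Sigma M_V^{-1}\Sigma$ has strictly positive entries whenever $0\le V\le V_0$. The operator $\tilde L=\Sigma L\Sigma$ has diagonal entries $q+2\epsilon$ and off-diagonal entries $+\epsilon$. The equation $\Sigma M_V\Sigma\,\tilde b=f$ is equivalent to

$$
(\kappa+\tilde L-V)\tilde a=\gamma\tilde b,\qquad(\kappa-\tilde L)\tilde b+\gamma\tilde a=f.
$$

Put $\Omega=\sqrt{\kappa^2+\gamma^2}>q+4\epsilon$ and $\nu_\pm=\sqrt{1\pm\gamma/\Omega}$. The substitution $\tilde a=\nu_+x-\nu_-y$, $\tilde b=\nu_-x+\nu_+y$ gives

$$
\begin{pmatrix}2\Omega-\nu_+\nu_-V&-2\tilde L+\nu_-^2V\\-2\tilde L+\nu_+^2V&2\Omega-\nu_+\nu_-V\end{pmatrix}
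\begin{pmatrix}x\\y\end{pmatrix}=\begin{pmatrix}\nu_+f\\\nu_-f\end{pmatrix}.\tag{21}
$$

All off-diagonal entries are nonpositive, since $V<q$. The symmetric part is positive definite: on vectors $(x,\pm x)$ it acts as $2(\Omega\mp\tilde L)+(\pm1-\nu_+\nu_-)V$. For $f\ge0$, multiplying Eq. (21) by the negative part of $(x,y)$ shows that this part vanishes. If $f\ne0$, then $x,y>0$, because one zero would spread to all sites. Hence $\tilde b>0$.

Next, $\Phi=I+\frac12\|\beta\|_4^4$ is uniformly convex, since

$$
\Phi(\beta)=\langle\beta,M_0\beta\rangle+\max_h\Big\{\sum G\big(|\gamma(L+\kappa)^{-1}\beta+h|^2\big)-\langle h,(L+\kappa)h\rangle\Big\}.
$$

Its gradient therefore has a continuous inverse. For any $\beta$, define $b=\beta^\#$ by $M_Vb=\Sigma|\beta|^3$, where $V$ and $C_n$ now refer to $b$. If $\beta\ne0$, then $\Sigma b>0$.

Convexity of $G$ gives $\Phi(\beta)\ge\langle\beta,M_V\beta\rangle-\sum C_n$. With $f=|\beta|^2\beta$, the positivity just proved gives

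$$
\langle f,M_V^{-1}f\rangle\le\sum|\beta|^3|b|=\langle b,M_Vb\rangle.
$$

Also $\langle\beta,M_V\beta\rangle\ge2\|\beta\|_4^4-\langle f,M_V^{-1}f\rangle$. Combining these bounds with Young's inequality, we find

$$
I(\beta)-I(\beta^\#)\ge\sum\big(\tfrac32|\beta|^4-2|\beta|^3|b|+\tfrac12|b|^4\big)\ge0.\tag{22}
$$

Let $\beta$ be a minimizer. The path $(s\beta)^\#$, $s>0$, starts at zero and reaches negative values of $I$, so it crosses $\mathcal N_K$. Along it, $I\le I(s\beta)\le d(K)$. The crossing point is thus a minimizer $b$ with $\Sigma b>0$. Its first component $a$ is real.

*The saturation is not reached.* For a real minimizer, let $A=\|a\|_\infty$ and $B=\|b\|_\infty$. Define $\tau\ge t$ by $\gamma\tau=\kappa+q-g(A^2)$. The two equations, evaluated at the maxima of $|a|$ and $|b|$, give

$$
\tau A\le B,\qquad B^3\le(\kappa-q)B+\gamma A.
$$

Therefore $\tau^2A^2\le\kappa-q+\gamma/\tau\le A^2+\gamma(\tau-1)^2/\tau$, that is,

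$$
\delta\equiv\frac{A^2}{\gamma}\le\frac{\tau-1}{\tau(\tau+1)}<\frac15.\tag{23}
$$

Since $\gamma(\tau-1)=(t+2)V_0-g(A^2)$, it follows that $t(t+1)A^2+g(A^2)\le(t+2)V_0$. By the choice of $\theta$, this forces $A^2<\theta V_0$. Thus $\tilde S=S_K$ near $(a,b)$, and $(a,b)$ solves Eqs. (4). Equation (15) gives $N<0$, which completes the proof of (i).

At fixed $K$, the condition $K<-K_1$ reads $\epsilon<\frac14(\sqrt{K^2+\gamma^2}-q)$. Solitons therefore exist all the way to the cutoff identified in Ref. [5].

### D. Stability eigenvalues of the discrete solitons

Consider first any positive soliton in the finite gap. The operator $\mathcal L_-$ is irreducible, has nonpositive off-diagonal entries, and has the positive null vector $\phi$. By the Perron–Frobenius theorem, $\mathcal L_-\ge0$ and its kernel is spanned by $\phi$.

Let $\mathcal B=(\sigma\mathcal L_-\sigma)^{1/2}$. By Eq. (7), the values of $-\lambda^2$ are the nonzero eigenvalues of $\mathcal B^2\mathcal L_+$. These coincide with those of the self-adjoint operator $\mathcal B\mathcal L_+\mathcal B$, so $\lambda^2$ is real. The negative spectrum of this operator is discrete, because $\mathcal L_+$ is positive up to a compact term. The range of $\mathcal B$ is dense in $\{\sigma\phi\}^\perp$. We obtain the VK criterion in the form

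$$
\text{linear stability}\iff\langle p,\mathcal L_+p\rangle\ge0\ \text{ for all }p\perp\sigma\phi.\tag{24}
$$

Now take a ground state with $K<-K_1$, for which both $\mathcal L_\pm$ are indefinite. Put

$$
R_\pm=[L+\kappa-(2\pm1)a^2]^{-1},\qquad \|\gamma R_\pm\|<1.
$$

For real $y$, the direction $iy$ is tangent to $\mathcal N_K$ at $b$, so $I''[iy,iy]\ge0$. This means that

$$
\langle h,\mathcal L_-h\rangle\le0\quad\text{for }h=(\gamma R_-y,\,y),\tag{25}
$$

and the inequality extends to complex $y$.

We also need to compare $a$ with $b$ locally. Multiply the first of Eqs. (4) by $a|f|^2$, and use the identity

$$
\langle a|f|^2,-\Delta a\rangle=\|\nabla(af)\|^2-\sum a_na_{n+1}|\nabla f_n|^2.
$$

This gives $\gamma\tau\|af\|^2\le\gamma\sum ab|f|^2+A^2\epsilon\|\nabla f\|^2$. Since $2ab\le\tau a^2+b^2/\tau$,

$$
\tau\|af\|^2\le\tau^{-1}\|bf\|^2+2\delta\epsilon\|\nabla f\|^2.\tag{26}
$$

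Consider the Hermitian form

$$
T=\langle p,\mathcal L_+p\rangle+\langle p',\mathcal L_-p'\rangle-2\kappa\,\mathrm{Re}\langle p,\sigma p'\rangle.\tag{27}
$$

We claim that *$T>0$ if $p\ne0$ and $p,p'$ have the same second component*. Write $p=\xi+(\eta,0)$ and $p'=\xi-(\eta,0)$, with $\xi=(\xi_1,\xi_2)$. Then

$$
\begin{aligned}
\tfrac12T={}&(q-\gamma)\|\xi\|^2+\gamma\|\xi_1-\xi_2\|^2+\epsilon\|\nabla\xi\|^2+2\|b\xi_2\|^2-2\|a\xi_1\|^2\\
&+\langle\eta,(L+2\kappa-2a^2)\eta\rangle-2\,\mathrm{Re}\langle a\xi_1,a\eta\rangle .
\end{aligned}
$$

The second line is at least $\kappa\|\eta\|^2-\delta\|a\xi_1\|^2$, because $L+\kappa-2a^2\ge\gamma$. Next,

$$
|\xi_1|^2\le\frac{\tau}{\tau-1}|\xi_1-\xi_2|^2+\tau|\xi_2|^2.
$$

Equation (23) implies $2+\delta\le\tau+1\le2\tau$ and $2\delta(2+\delta)<1$. Hence Eqs. (23) and (26) give

$$
(2+\delta)\|a\xi_1\|^2\le\gamma\|\xi_1-\xi_2\|^2+2\|b\xi_2\|^2+\epsilon\|\nabla\xi_2\|^2.
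$$

Thus $\frac12T\ge(q-\gamma)\|\xi\|^2+\kappa\|\eta\|^2$, as claimed.

Let $X$ be the range of $\sigma\mathcal L_-$. For $p=\sigma\mathcal L_-w\in X$, define

$$
E_+(p)=\langle p,\mathcal L_+p\rangle,\qquad E_-(p)=\langle w,\mathcal L_-w\rangle.
$$

The second form does not depend on the choice of $w$. Take $p'=\kappa w+h$, with $h$ as in Eq. (25), and choose $y$ so that $p$ and $p'$ have the same second component. The terms linear in $h$ cancel, leaving $T=E_+-\kappa^2E_-+\langle h,\mathcal L_-h\rangle$. We conclude that

$$
E_+(p)>\kappa^2E_-(p)\qquad\text{for all }0\ne p\in X.\tag{28}
$$

An eigenvector of Eq. (7) has $0\ne p\in X$. In terms of the corresponding sesquilinear forms, it satisfies

$$
E_+(\tilde p,p)+\lambda^2E_-(\tilde p,p)=0\qquad\text{for all }\tilde p\in X.\tag{29}
$$

Set $\tilde p=p$. By Eq. (28), the real numbers $E_\pm(p)$ cannot both vanish. Hence $E_-(p)\ne0$ and $\lambda^2$ is real, which proves (ii).

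## IV. Stability results

### A. Stable solitons in the semi-infinite gap

Fix $N_0<0$, and consider the continuous function $d(K)+|N_0|K$ for $K<-K_1$. By Eq. (20), it tends to $+\infty$ as $K\to-\infty$, and it approaches its limit at $-K_1$ from below. It therefore has an interior minimum. Let $\phi=(a,b)$ be a ground state at that value of $K$.

The pair $(K,b)$ minimizes $F(K,\beta)=I_K(\beta)+|N_0|K$ on the hypersurface $\{(K,\beta):\beta\in\mathcal N_K\}$. The derivative of $F$ also vanishes in the transversal radial direction, so this pair is a critical point of $F$. Near it, $F=-H+K(N-N_0)$. Thus $\partial_KF=0$ gives $N(\phi)=N_0$.

By (ii), only real eigenvalues remain to be excluded, so we work with real vectors. A variation $(k,y)$ of $(K,b)$ changes the profile by

$$
p=\big(R_+(\gamma y+ka),\,y\big).
$$

Since $a\ne0$, this map is one-to-one. Denote its range by $W$. On $W$,

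$$
\tfrac12F''=-\langle p,\mathcal L_+p\rangle+2k\langle\sigma\phi,p\rangle.
$$

By minimality, $F''\ge0$ on the tangent hyperplane $Z\subset W$. Since $X\perp\sigma\phi$, we have $E_+\le0$ on $Z\cap X$. Equation (28) then gives $E_-<0$ for nonzero vectors in $Z\cap X$.

Next, let

$$
Y=\{\sigma\mathcal L_-(x,0):x\in\ell^2\}=\{(f,\gamma R_-f):f\in\ell^2\}\subset X.
$$

For its nonzero vectors, $E_-=\langle x,R_-^{-1}x\rangle>0$. By Eq. (28), $E_+>0$ as well. In particular, $Y\cap Z=\{0\}$.

Because $\|\gamma R_\pm\|<1$, the whole space is the direct sum of $Y$ and the subspace $k=0$ of $W$. Consequently $Y\cap W$ is one dimensional. It is not contained in $Z$, so $Y\oplus Z$ is also the whole space.

Suppose that Eq. (7) has a solution with $\lambda^2>0$. Write $p=p_Y+p_Z$, and note that $p_Z=p-p_Y\in X$. Equation (29) with $\tilde p=p_Y-p_Z$ gives

$$
E_+(p_Y)+\lambda^2E_-(p_Y)=E_+(p_Z)+\lambda^2E_-(p_Z).
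$$

The left side is positive unless $p_Y=0$, and the right side is negative unless $p_Z=0$. Hence $p=0$, a contradiction. This proves (iii).

The stable solitons reach both ends of the gap. As $N_0\to0$, the inequality $m^2/2\le d(K)<|N_0|(\kappa-K_1)$ forces $K\to-K_1$. As $N_0\to-\infty$, we have $K\to-\infty$, because $K\le K'+d(K')/|N_0|$ for every $K'<-K_1$.

### B. Nonlinear stability in the finite gap

We first prove Eq. (9). Since $Q_{K_0}\ge0$, a ground state obeys $2d=Q_K\ge(K_0-K)N$. Equation (13) then shows that $N_{\max}<\infty$.

For the lower bound, note that $d'=-N$ almost everywhere, so $d(K)\le2K_0N_{\max}$. At $K=\gamma-q$ we have $Q_K\ge\epsilon\|\nabla\alpha\|^2+c\|\alpha\|^2$, with $c=2(q-\gamma)$. The Green's function of $c-\epsilon\Delta$ gives $\|\alpha\|_\infty^2\le Q_K/\sqrt{c(c+4\epsilon)}$. Hence $d\ge\frac12c\sqrt{c(c+4\epsilon)}$, and Eq. (9) follows.

Fix $N_0\in(0,N_{\max})$, and choose a ground state with $N>N_0$, located at $K'$. By the touching property of Sec. III B, the function $d(K)+N_0K$ drops below its value at $K'$ immediately to the right of $K'$. By Eq. (13), it approaches its limit at $K_0$ from below. Its minimum $H_0$ on $[K',K_0)$ is therefore attained on a compact set $\mathcal K\subset(K',K_0)$.

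Let $\mathcal G$ consist of all ground states with $K\in\mathcal K$, with arbitrary phases and shifts. This set is bounded. By the touching property, its elements have $N=N_0$, and hence $H=H_0$.

For $\psi$ near $\mathcal G$, define $K(\psi)=[\langle\psi,\mathcal A\psi\rangle-P]/N$, so that $Q_{K(\psi)}(\psi)=P(\psi)$. In a small neighborhood of $\mathcal G$, the value $K(\psi)$ stays in a compact part of $(K',K_0)$. By Eq. (12),

$$
H(\psi)=\tfrac12P(\psi)+K(\psi)N(\psi)\ge d(K(\psi))+K(\psi)N(\psi).\tag{30}
$$

Thus every element of $\mathcal G$ is a local minimum of $H$ at $N=N_0$. It is linearly stable by Eq. (24).

Suppose that $\mathcal G$ is not Lyapunov stable. By the conservation laws, there are states $\psi^j$ at a fixed small distance from $\mathcal G$, with $H\to H_0$ and $N\to N_0$. Along a subsequence, $K(\psi^j)\to K$. Equation (30) forces $K\in\mathcal K$, and it shows that $P(\psi^j)$ and $Q_K(\psi^j)$ tend to $2d(K)$. By Sec. III B, a subsequence converges strongly, after shifts, to an element of $\mathcal G$. This contradiction proves (iv).

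### C. Instability near the lower edge of the finite gap

Suppose that (v) is false. Then there are positive solitons $\phi^j$, with $K_j\downarrow-K_0$, which satisfy criterion (24). They are uniformly bounded, because Eqs. (4) give $a_n^2<q-K+2\epsilon$ and $(q+K)\|b\|_\infty\le\gamma\|a\|_\infty$.

*The limit profile.* For a bounded nonnegative solution, let $A$ and $B$ be either the maxima of $a$ and $b$, or their upper limits as $n\to+\infty$. In both cases Eqs. (4) give

$$
(q-K-A^2)A\le\gamma B,\qquad(q+K+B^2)B\le\gamma A.\tag{31}
$$

Let $-K_0\le K\le0$ and $0<A^2<q$, and put $x=q-K-A^2>0$. Multiplying the two inequalities and using $\gamma^2\le q^2-K^2$, we get $xB^2\le qA^2$. Hence $x^3\le\gamma^2q$. Thus either $A=B=0$ or $A\ge A_0$, where $A_0^2=q-(\gamma^2q)^{1/3}>0$.

Shift $\phi^j$ so that $n=0$ is the last site with $a_n\ge A_0/2$. A subsequence converges pointwise to a bounded nonnegative solution $\phi=(a,b)$ at $K=-K_0$. It has $a_0>0$, and by the alternative above it tends to zero as $n\to+\infty$. In the next two steps, $\mathcal L_\pm$ refer to this limit and act on finitely supported vectors.

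*A negative direction.* We have $\mathcal L_+=3\mathcal L_--2(\mathcal A+K_0\sigma)$ and $\mathcal A+K_0\sigma\ge-\epsilon\Delta$. Let $f=1$ for $|n|\le R$, decreasing linearly to zero at $|n|=2R$. Since $\mathcal L_-\phi=0$,

$$
\langle f\phi,\mathcal L_+f\phi\rangle\le3\epsilon\sum(a_na_{n+1}+b_nb_{n+1})|\nabla f_n|^2-2\epsilon\|\nabla(f\phi)\|^2.
$$

The first term is $O(1/R)$, and $\phi$ is not constant. We can thus fix a finitely supported $p_0$ with $\langle p_0,\mathcal L_+p_0\rangle<0$.

*The tail restores the constraint.* By Eqs. (4), the combination $y=ra+b$ satisfies

$$
\epsilon\Delta y=b^3-ra^3\le y^3.
$$

The sequence $\zeta_n=c/(n+1)$, with $c=\min(y_0,\sqrt{2\epsilon})$, satisfies $\epsilon\Delta\zeta\ge\zeta^3$ for $n\ge1$. Hence $\zeta-y$ has no positive maximum, and $y_n\ge c/(n+1)$ for $n\ge0$.

For a new large integer $R$, let $h_n=\sin^2(\pi n/R)$ on $R\le n\le2R$, and $h_n=0$ elsewhere. Put $p_1=(rh,h)$ and $J=\sum bh$. Multiply the first of Eqs. (4) by $h$ and sum. Since $\Delta h=O(R^{-2})$ and $a_n\to0$, we find

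$$
\sum ah=[r+o(1)]J+o(1)\qquad(R\to\infty).
$$

The lower bound on $y$ then shows that $J$ stays away from zero. The matrix $\mathcal A+K_0\sigma$ acts on $p_1$ as $-\epsilon\Delta$. Therefore

$$
\langle\sigma\phi,p_1\rangle=-[1-r^2+o(1)]J,\qquad
\langle p_1,\mathcal L_+p_1\rangle\le O(1/R)+3\sum b^2h^2=o(J^2).
$$

Choose $s=O(1/J)$ so that $p=p_0+sp_1$ is orthogonal to $\sigma\phi$. For large $R$ the two supports are separated, and

$$
\langle p,\mathcal L_+p\rangle\le\langle p_0,\mathcal L_+p_0\rangle+o(1)<0.
$$

Fix such an $R$. Only finitely many sites are involved, so for large $j$ the same construction, with $s_j\to s$, violates criterion (24) for $\phi^j$. This proves (v).

The result applies to the finite-gap branch of Ref. [5], which starts from a positive dimer state. Indeed, multiplying Eqs. (4) by the negative part $\phi^-$ of a real solution gives $Q_K(\phi^-)\le\|\phi^-\|^4$. Thus $\phi^-$ is either zero or bounded away from zero, and positivity persists along any continuous branch inside the gap.

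### D. Square and cubic lattices

On $\mathbb Z^D$, replace $4\epsilon$ by $4D\epsilon$ in the spectrum of $L$ and in $K_1$, replace the diagonal entry $q+2\epsilon$ by $q+2D\epsilon$, and take $\Sigma=(-1)^{n_1+\dots+n_D}$. Sections III B–III D use $D=1$ only for the exponent $3/2$ in Eqs. (13) and (20). Hence (i) and (ii) hold in every dimension.

In Sec. IV A, that exponent serves only to make $d(K)+|N_0|K$ smaller than $-|N_0|K_1$ somewhere. Therefore (iii) holds in every dimension for all $N_0<-N_{\rm thr}$, where

$$
N_{\rm thr}=\inf_{K<-K_1}\frac{d(K)}{|K|-K_1}<\infty.
$$

This provides linearly stable solitons in the two-dimensional network, whose study was proposed in Ref. [5].

## V. Conclusion

We have determined which gaps of the $\mathcal{CP}$-symmetric chain contain solitons, at all couplings below the symmetry-breaking threshold. The ground states are free of oscillatory instability, and linearly stable ones exist for every nonzero charge below $N_{\max}$. For positive charge they form nonlinearly stable sets.

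The complete stability of the finite-gap family reported in Ref. [5] fails near the lower edge of the gap, for every $\epsilon>0$. There the soliton develops a long tail of negative charge, which exchanges charge with the core at almost no energy cost. The unstable window may be narrow, and we have not estimated its width.

Several questions remain open. We have not proved that the ground states are unique. The stable solitons are labeled by their charge, so their propagation constants could skip some values, and the nonlinear stability in (iv) is that of a set. Nonlinear stability in the semi-infinite gap is not addressed. The other three branches found in that gap in Ref. [5] are treated here only in the anticontinuum limit. An analog of Eq. (28) for those branches, or for vortex solitons, would be a natural next step.
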